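\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\renewenvironment{proof}{
\noindent{\bf Proof.}\rm} {\mbox{}\hfill\rule{0.5em}{0.809em}\par}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{A GROWTH GAP THEOREM FOR FINITELY PRESENTED GELFAND-DORFMAN-NOVIKOV ALGEBRAS AND DIFFERENTIAL ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We prove that over a field of characteristic $0$ the growth of a finitely presented Gelfand-Dorfman-Novikov algebra is either polynomially bounded or of type $e^{\sqrt m}$, and we give an algorithm which decides between the two cases. No homogeneity of the relations is assumed. For finitely presented commutative algebras with one derivation the only possible growth types are $m^d$, $d\in\mathbb N$, and $e^{\sqrt m}$. Hence their Gelfand-Kirillov dimension is an integer or infinite, and it can be computed from the presentation. The main tool is a Brian\c{c}on-Skoda type theorem for differential ideals.

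\section{Introduction}

Gelfand-Dorfman-Novikov algebras (GDN algebras, or Novikov algebras) go back to I.M. Gelfand and I.Ya. Dorfman \cite{GD}, 1979, and to A.A. Balinskii and S.P. Novikov \cite{BN}, 1985. Their combinatorial theory rests on a theorem of A. Dzhumadil'daev and C. L\"ofwall \cite{DL}, 2002, which realizes the free GDN algebra inside the algebra of differential polynomials. It was used for the Freiheitssatz by L. Makar-Limanov and U. Umirbaev \cite{MU}, 2011, and for the Specht property by V. Dotsenko, N. Ismailov and U. Umirbaev \cite{DIU}, 2023. L.A. Bokut, Y. Chen and Z. Zhang \cite{BCZ}, 2017, built Gr\"obner-Shirshov bases for GDN algebras and embedded every GDN algebra into a commutative differential algebra with the same presentation. For finitely many homogeneous relations their algorithm finds a linear basis, one degree at a time. It does not tell how large the algebra is.

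For finitely generated algebras there is almost no restriction on the size. Y. Li, Y. Wang, Y. Xu, J.J. Zhang, Z. Zhang and X. Zhao \cite{LW}, 2026, showed that every real number $\geq1$ is the Gelfand-Kirillov dimension of a one-generated GDN algebra. In the present paper we show that finitely presented algebras behave very differently.

On the side of differential algebra, the theory of J.F. Ritt and E.R. Kolchin \cite{Ritt,Kolchin} measures prime and radical differential ideals, but it does not see nilpotent elements. These can be the larger part of the algebra. The ideal generated by $y^2$, first analysed by H. Levi \cite{Levi}, 1942, has only the zero solution, while the Hilbert series of its quotient is a Rogers-Ramanujan series \cite{BMS}. Kolchin \cite{Kol41}, 1941, studied when a power of the radical lies in the ideal, mainly for one equation of the first order. D.V. Trushin \cite{Trushin}, 2007, gave a criterion for an ideal in one unknown to contain a quasi-linear polynomial, in which case the quotient is an ordinary finitely generated algebra.

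Let $k$ be a field of characteristic $0$, and let $S$ be a finite set of relations in $n$ unknowns. Regard $S$ as a system of ordinary differential equations. We call $S$ \emph{non-degenerate} if its linearization has rank $n$ at every solution in a differential field. For GDN algebras the zero solution is disregarded. Let $d$ be the largest transcendence degree of a solution. For the GDN algebra $GDN(X|S)$ and the commutative differential algebra $k\{X|S\}$ we prove the following (Theorems \ref{thmD}, \ref{thmN} and \ref{thmA}).

(i) If $S$ is degenerate, then the growth function lies between $e^{c\sqrt m}$ and $e^{C\sqrt m}$ for some $c,C>0$.

(ii) If $S$ is non-degenerate, then $k\{X|S\}$ has growth of order exactly $m^d$ and its nilradical is nilpotent, while $GDN(X|S)$ has growth $O(m^{d-1})$.

(iii) There is an algorithm which decides whether $S$ is degenerate and, if it is not, computes $d$.

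Thus no finitely presented algebra of either kind has growth strictly between polynomial and $e^{\sqrt m}$. The exponent $d-1$ is exact for one generator, so the algebras of non-integral dimension in \cite{LW} are not finitely presented. It is also exact whenever some solution of transcendence degree $d$ is not linear. In the remaining case we do not determine the exact exponent. The word problem itself is not settled here.

The main work is in (ii). For a differential algebra with $D\cup X$-homogeneous relations, non-degeneracy at the zero solution makes the algebra finitely generated as an ordinary algebra, by the graded Nakayama lemma. Without homogeneity this fails. The algebra need not be Noetherian, and it can contain elements, such as a Dirac delta function, which disappear whenever one inverts a separant (Example \ref{delta}). To control them we first embed the truncated solution schemes into smooth varieties of bounded dimension. We then show that an element vanishing to high order along finitely many prime differential ideals is integral over a high power of the defining ideal. The Brian\c{c}on-Skoda argument then puts it in the ideal.

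Several ideas are borrowed. Linearization as a measure of size is due to J. Johnson \cite{Johnson}. The functionals in Section \ref{secdeg} are those of B. Feigin and A. Stoyanovsky \cite{FS}. The count at infinity in Lemma \ref{smooth} is modelled on the Heine-Stieltjes problem, see \cite{Shapiro}. The Koszul complex on a blow-up in Lemma \ref{division} comes from the proofs of the Brian\c{c}on-Skoda theorem in \cite{LT,MMRS}.

\section{Free algebras, growth and linearization}

\subsection{Growth}

Let $X=\{x_1,\dots,x_n\}$, and let $R=k\{X\}$ be the polynomial ring in the variables $x_i^{(a)}=D^ax_i$, $a\geq0$, with $Dk=0$. Let $R_\ell$ be the subring generated by the $x_i^{(a)}$ with $a\le\ell$. The \emph{weight} and the \emph{$D\cup X$-length} of monomials are the additive functions given by
$$wt(x_i^{(a)})=a-1,\qquad |x_i^{(a)}|_{D\cup X}=a+1.$$
We say simply \emph{length} for the latter. Below, \emph{homogeneous} always refers to the weight. For $S\subseteq R$ we write $Id[S]$ for the differential ideal generated by $S$, and $k\{X|S\}=R/Id[S]$.

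A GDN algebra is an algebra with the identities
$$x\circ(y\circ z)-(x\circ y)\circ z=x\circ(z\circ y)-(x\circ z)\circ y,\qquad x\circ(y\circ z)=y\circ(x\circ z).$$
By \cite{DL}, the free GDN algebra $GDN(X)$ is the component of $R$ of weight $-1$, with the product $f\circ g=(Df)g$. By \cite[Lemma 3.2 and Remark 4.1]{BCZ}, for $S\subseteq GDN(X)$ we have
$$GDN(X|S)=GDN(X)/(GDN(X)\cap Id[S]).$$

Throughout, $S=\{f_1,\dots,f_r\}\subseteq R_s$ with $s\ge1$, and $I=Id[S]$. We treat two cases together.

\begin{enumerate}
\item[(D)] The algebra is $k\{X|S\}$. We put $Z=\{1\}$, and $V_m$ is the span of the monomials of length at most $m$.
\item[(N)] $S\subseteq GDN(X)$ and the algebra is $GDN(X|S)$. We put $Z=X$, and $V_m$ is the span of the monomials of weight $-1$ and degree at most $m$. These have length less than $2m$.
\end{enumerate}

The \emph{growth function} is $\gamma(m)=\dim V_m/(V_m\cap I)$, and the Gelfand-Kirillov dimension is $\limsup\log\gamma(m)/\log m$. A change of generators changes $\gamma$ only up to a linear rescaling of $m$. We write $\gamma(m)\asymp m^d$ if $\gamma(m)/m^d$ lies between two positive constants for large $m$. Monomials of length $m$ are $n$-coloured partitions of $m$, so we always have
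\begin{equation}\label{upper}
\gamma(m)\le e^{C\sqrt m}
\end{equation}
for some $C$.

\subsection{Solutions}

A \emph{solution} is a homomorphism of differential $k$-algebras $\eta$ from $R$ to a differential field with $\eta(S)=0$. It is \emph{admissible} if $\eta(z)\ne0$ for some $z\in Z$. So in case (D) every solution is admissible, and in case (N) only the zero solution is excluded. The kernels of admissible solutions are called \emph{admissible primes}. We put
$$\dim\fp=\mathrm{trdeg}_k\,R/\fp,\qquad d=\sup\{\dim\fp\mid \fp\mbox{ admissible}\}.$$

We use the following classical facts, valid in characteristic $0$.
\begin{enumerate}
\item[(F1)] The radical of a differential ideal of $R$ is a finite intersection of prime differential ideals, and radical differential ideals of $R$ satisfy the ascending chain condition \cite{Ritt,Kolchin}.
\item[(F2)] For a prime differential ideal $\fp\subset R$ there is $\sigma\notin\fp$ such that $\fp R[1/\sigma]$ is finitely generated as a differential ideal. One takes a characteristic set and inverts its initials and separants \cite{Ritt,Kolchin}.
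\item[(F3)] In a Noetherian differential $\mathbb Q$-algebra, the associated primes of a differential ideal are differential \cite{Sei67}.
\end{enumerate}

\subsection{Linearization}

The \emph{linearization} of $f\in R$ is the row of differential operators
$$L_f=\Big(\sum_a\frac{\partial f}{\partial x_1^{(a)}}D^a,\ \dots,\ \sum_a\frac{\partial f}{\partial x_n^{(a)}}D^a\Big).$$
It satisfies $L_{Df}=DL_f$ and $L_{fg}=fL_g+gL_f$. Let $L$ be the $r\times n$ matrix with rows $L_{f_j}$. For $J\subseteq\{1,\dots,r\}$ let $L_J$ consist of the rows with $j\in J$. A solution $\eta:R\to K$ gives a matrix $L(\eta)$ over the ring of operators $K[D]$. This ring is a left and right Ore domain, and ranks are taken over its skew field of fractions.

\begin{definition}
The set $S$ is non-degenerate if $L(\eta)$ has rank $n$ for every admissible solution $\eta$. Otherwise $S$ is degenerate.
\end{definition}

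Put $e=ns$. For $|J|=n$ let $\Lambda_J$ be the Jacobian matrix of the polynomials $f_j^{(a)}$, $j\in J$, $a\le e$, with respect to the variables $x_i^{(b)}$, $b\le e+s$. Its $n(e+1)$ rows are the coefficient vectors of the rows $D^aL_{f_j}$. Its columns form $n$ blocks of size $e+s+1$, one for each $x_i$. Since $e+s+1>ns$, over any field
\begin{equation}\label{block}
\mbox{a space of rows of dimension $n(e+1)$ meets each block non-trivially.}
\end{equation}
Let $\Delta\subseteq R$ be the finite set of all minors of size $n(e+1)$ of all the $\Lambda_J$.

\begin{lemma}\label{minors}
The set $S$ is non-degenerate if and only if $Z$ lies in the radical of $Id[S\cup\Delta]$.
\end{lemma}
\begin{proof}
By (F1) it suffices to show that $L(\eta)$ has rank $n$ if and only if $\eta$ does not vanish on $\Delta$. If the rank is $n$, then the rows of some $L_J(\eta)$ are independent over $K[D]$, so the rows of $\Lambda_J(\eta)$ are independent over $K$. Conversely, suppose the rows of $\Lambda_J(\eta)$ are independent. By (\ref{block}), for each $i$ some left $K[D]$-combination of the rows of $L_J(\eta)$ is non-zero exactly in position $i$. So the rank is $n$.
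\end{proof}

\section{Degenerate presentations}\label{secdeg}

Let $K$ be a differential field of characteristic $0$, and let $K\{y\}$ be the ring of differential polynomials in one unknown over $K$. For $g\geq0$ let $\fa_g$ be the differential ideal generated by the products $y^{(a)}y^{(b)}$ with $a,b\le g$. It is graded by the degree and by the total order of monomials.

\begin{lemma}\label{gaps}
Put $h=2g+2$. The monomials $y^{(a_1)}\cdots y^{(a_p)}$ with $a_i-a_{i+1}\ge h$ for all $i<p$ are linearly independent over $K$ modulo $\fa_g$.
\end{lemma}
\begin{proof}
Fix $p$. A symmetric polynomial $\Phi\in\mathbb Q[t_1,\dots,t_p]$ defines the $K$-linear functional
$$y^{(b_1)}\cdots y^{(b_p)}\longmapsto(\partial_1^{b_1}\cdots\partial_p^{b_p}\Phi)(0).$$
Its value on $D^c(y^{(a)}y^{(b)})\,y^{(b_3)}\cdots y^{(b_p)}$ is $((\partial_1+\partial_2)^c\partial_1^a\partial_2^b\partial_3^{b_3}\cdots\partial_p^{b_p}\Phi)(0)$. This is zero if $(t_1-t_2)^h$ divides $\Phi$ and $a,b\le g$. So for such $\Phi$ the functional kills $\fa_g$.

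Given $(a_1,\dots,a_p)$ as in the statement, let $\Phi$ be $\prod_{i<j}(t_i-t_j)^h$ times the monomial symmetric polynomial with exponents $a_i-h(p-i)$. Its lexicographically leading monomial is $t_1^{a_1}\cdots t_p^{a_p}$. Hence the pairing between our monomials and these functionals is triangular with non-zero diagonal.
\end{proof}

\begin{proposition}\label{large}
If $S$ is degenerate, then $\gamma(m)\ge e^{c\sqrt m}$ for some $c>0$ and all large $m$.
\end{proposition}
\begin{proof}
Take an admissible solution $\eta:R\to K$ at which the rank is less than $n$, and take $z\in Z$ with $\eta(z)\neq0$. There is a non-zero column $(P_1,\dots,P_n)^T$ over $K[D]$ killed by $L(\eta)$. Define a differential homomorphism $\varphi:R\to K\{y\}$ by
$$\varphi(x_i)=\eta(x_i)+P_iy .$$
The polynomials $\varphi(f_j)$ have no constant or linear terms, and their order is at most $g=s+\max_i\mathrm{ord}\,P_i$. Hence $\varphi(I)\subseteq\fa_g$.

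Choose $i$ with $P_i\ne0$, say of order $o$, and put $u_a=z^ax_i^{(a+1)}$. For $a\ge g$ the linear part of $\varphi(u_a)$ has order exactly $a+1+o$. For a subset $A\subseteq\{h,2h,\dots,ph\}$, where $h=2g+2$, put
$$v_A=\varphi(z)\prod_{a\in A}(\varphi(u_a)-\eta(u_a)).$$
Take the component of $v_A$ of lowest degree, and in it the part of highest total order. The result is a non-zero multiple of $\prod_{a\in A}y^{(a+1+o)}$. By Lemma \ref{gaps}, the $2^p$ elements $v_A$ are independent over $K$ modulo $\fa_g$.

Each $v_A$ lies in the $K$-span of the images of the monomials $z\prod_{a\in A'}u_a$, $A'\subseteq A$. These have length $O(p^2)$, and in case (N) they have weight $-1$. Therefore $\gamma(C_1p^2)\ge2^p$ for some constant $C_1$.
\end{proof}

\section{Non-degenerate presentations}

In this section $S$ is non-degenerate.

\subsection{Truncated systems}

Let $I_\ell\subseteq R_{\ell+s}$ be the ordinary ideal generated by the $f_j^{(a)}$ with $a\le\ell$. Let $U_\ell\subseteq\mathrm{Spec}\,R_{\ell+s}$ be the open set where some $z\in Z$ is non-zero, and let $W_\ell\subseteq U_\ell$ be the closed subscheme defined by $I_\ell$.

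We regard a point of $U_\ell$ with values in a field $\kappa$ as an algebra homomorphism $\xi:R\to\kappa$, by sending the remaining variables to $0$. The Taylor map
$$u\longmapsto u_\xi=\sum_a\xi(u^{(a)})t^a/a!$$
is a differential homomorphism $R\to\kappa[[t]]$. It turns $L_f$ into an operator $L_f(\xi):\kappa[[t]]^n\to\kappa[[t]]$. Identify $y\in\kappa[[t]]^n$ with the tangent vector whose coordinates are $y_i^{(b)}(0)$. Then the differential of $f^{(a)}$ at $\xi$ is the linear form
\begin{equation}\label{differential}
y\longmapsto (L_f(\xi)y)^{(a)}(0).
\end{equation}
A \emph{functional} on $\kappa[[t]]^n$ will mean a linear form which depends on finitely many coefficients. Its order is the highest power of $t$ on which it depends.

\begin{lemma}\label{uniform}
There are $\ell_0,\rho\geq1$ such that the following hold for all $\ell\ge\ell_0$.
\begin{enumerate}
\item[(i)] For every point $\xi$ of $W_\ell$ there is $J$, $|J|=n$, such that the functionals $\psi$ with $\psi\circ L_J(\xi)=0$ form a space of dimension at most $\rho$.
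\item[(ii)] $\dim W_\ell\le\rho$. In particular $\dim\fp\le\rho$ for every admissible prime $\fp$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{minors} we can choose $\ell_0\geq1$ so that each $z\in Z$ has a power in the ordinary ideal generated by the derivatives of order at most $\ell_0$ of the elements of $S\cup\Delta$. Let $\ell\geq\ell_0$ and $\xi\in W_\ell$. Then the Taylor series of some maximal minor of some $\Lambda_J$ vanishes to order at most $\ell_0$.

Let $M$ be the $\kappa[[t]]$-span of the rows of this matrix of Taylor series, and let $M^*$ be its saturation. Then $t^{\ell_0}M^*\subseteq M$. By (\ref{block}) over $\kappa((t))$, for each $i$ the module $M^*$ contains a vector supported in the $i$th block and having a unit coordinate. So there is a row $B_i$ of operators over $\kappa[[t]]$, of order at most $e$, with
$$B_iL_J(\xi)y=p_iy_i,\qquad p_i=\sum_{b\le e+s}c_b\,(d/dt)^b,$$
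where some $c_b$ vanishes to order exactly $\ell_0$. Put $w=\min_b(\mathrm{ord}_t\,c_b-b)\le\ell_0$. Then $p_it^a=\beta(a)t^{a+w}+\mbox{higher terms}$, where $\beta$ is a non-zero polynomial of degree at most $e+s$.

For $m\geq1$ consider the map
\begin{equation}\label{trunc}
L_J(\xi):(\kappa[t]/t^{m+s})^n\longrightarrow(\kappa[t]/t^m)^n .
\end{equation}
If $y$ lies in its kernel, then $p_iy_i\equiv0 \pmod{t^{m-e}}$. So if $y_i\neq0$ vanishes to order $a<m+s$, then $\beta(a)=0$ or $a\ge m-e-\ell_0$. This leaves at most $2e+2s+\ell_0$ values of $a$. Hence the kernel has dimension at most $\rho=n(2e+2s+\ell_0)$. The source of (\ref{trunc}) is larger than its target, so the cokernel obeys the same bound. This proves (i).

By (\ref{differential}), the tangent space of $W_\ell$ at a closed point lies in the kernel of (\ref{trunc}) with $m=\ell+1$. So $\dim W_\ell\le\rho$. Finally, an admissible prime gives a point of every $W_\ell$.
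\end{proof}

\subsection{A smooth cover}

Put $\nu=2\rho$. Take independent indeterminates $c_{ijzb}$, where $1\le i\le n$, $1\le j\le r$, $z\in Z$ and $0\le b\le\nu$. Let $k'$ be the field which they generate over $k$. Put $R'=k'\{X\}$ and $I'=IR'$, so that $I'\cap R=I$. A prime on $R_\ell$, $I_\ell$, $U_\ell$ or $W_\ell$ also denotes extension of scalars to $k'$. Define
$$F_i=\sum_{j,z,b}c_{ijzb}\,(zD)^bf_j\qquad(1\le i\le n),$$
and let $\ff\subseteq I'$ be the differential ideal of $R'$ generated by $F_1,\dots,F_n$. In case (N) the $F_i$ have weight $-1$. For $a\le\ell-\nu$ we have $F_i^{(a)}\in I'_\ell$.

\begin{lemma}\label{smooth}
Let $\ell\ge\max(\ell_0,\nu)$. At every point of $W'_\ell$ the differentials of the $F_i^{(a)}$, $1\le i\le n$, $a\le\ell-\nu$, are linearly independent. Hence these polynomials define a scheme which is smooth along $W'_\ell$, of dimension
$$\rho_1=n(s+\nu).$$
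\end{lemma}
\begin{proof}
Suppose the differentials are dependent at $\xi:R'\to\kappa$. Let $\kappa_0$ be the field generated over $k$ by $\xi(R)$. By Lemma \ref{uniform}(ii), $\mathrm{trdeg}_k\kappa_0\le\rho$. Choose $z_0\in Z$ with $\xi(z_0)\ne0$, and choose $J=\{j_1,\dots,j_n\}$ as in Lemma \ref{uniform}(i).

The difference $L_{(zD)^bf}-(zD)^bL_f$ is a sum of rows of operators multiplied on the left by derivatives $f^{(a)}$ with $a\le b$. For $a\le\nu$, the series $(f_j^{(a)})_\xi$ is divisible by $t^{\ell-\nu+1}$. So by (\ref{differential}) the dependence gives a functional $\phi\ne0$, of order at most $\ell-\nu$, with
$$\phi\circ P\circ L(\xi)=0,\qquad P_{ij}=\sum_{z,b}c_{ijzb}\Big(z_\xi\frac d{dt}\Big)^b .$$

Put $\theta=(z_0)_\xi\,d/dt$. Since $(z_0)_\xi$ is a unit, every functional has a unique form $u\mapsto\sum_i(\phi_i(\theta)u_i)(0)$ with polynomials $\phi_i$. So we identify functionals with elements of $\kappa[\theta]^n$. Composing a functional with a scalar operator $Q(\theta)$ multiplies it by $Q$.

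Put $a_b=c_{1j_1z_0b}$ and $Q=\sum_{b=0}^\nu a_b\theta^b$. Write $P=P_0+Q(\theta)\pi_J$, where $\pi_J$ is the projection onto the coordinates $j_1,\dots,j_n$. The constants occurring in $P_0$ are the differences $c_{ij_iz_0b}-a_b$ with $i\geq2$ and the remaining $c_{ijzb}$. Together with $a_0,\dots,a_\nu$ they form a transcendence basis of $k'$ over $k$. Let $\kappa_1$ be generated by them over $\kappa_0$, without the $a_b$. Then
$$\mathrm{trdeg}_{\kappa_1}\kappa_1(a_0,\dots,a_\nu)\ge\nu+1-\rho=\rho+1 .$$

Now let $\phi$ vary over the non-zero functionals of order at most $\ell-\nu$, and let $[Q:u]$ vary over $\mathbb P^{\nu+1}$. The condition
$$(\phi Q)\circ L_J(\xi)+u\,\phi\circ P_0\circ L(\xi)=0$$
is bihomogeneous and is defined over $\kappa_1$. So it defines a closed subset of a product of projective spaces, and its projection $\Sigma\subseteq\mathbb P^{\nu+1}$ is closed. Since $\Sigma$ contains the point $[a_0:\dots:a_\nu:1]$, we get $\dim\Sigma\ge\rho+1$. Therefore $\Sigma\cap\{u=0\}$ has dimension at least $\rho$.

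On the other hand, at a point of $\Sigma$ with $u=0$ the polynomial $Q$ divides a non-zero element $\phi Q$ of the space in Lemma \ref{uniform}(i). That space has dimension at most $\rho$, and each of its non-zero elements has finitely many divisors up to scalars. So $\Sigma\cap\{u=0\}$ has dimension at most $\rho-1$, a contradiction.

The dimension in the last assertion is $n(\ell+s+1)-n(\ell-\nu+1)=\rho_1$.
\end{proof}

\subsection{A division lemma}

Put $q=\rho_1+1$. This number does not depend on the level $\ell$.

\begin{lemma}\label{division}
Let $g\in R'$, and in case (N) let $g$ have weight $-1$. Suppose that for each $z\in Z$ there is $p\geq1$ with
$$g^p\in(\ff+I'^{\,qp})R'[1/z].$$
Then $g\in I'$.
\end{lemma}
\begin{proof}
The hypothesis involves finitely many polynomials. So we may choose $\ell\ge\max(\ell_0,\nu)$ such that it holds with $R'$ replaced by $T=R'_{\ell+s}$, with $I'$ replaced by $I'_\ell$, and with $\ff$ replaced by the ideal generated by the list
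$$\mathbf F=(F_i^{(a)}\mid 1\le i\le n,\ a\le\ell-\nu).$$
Write $U=U'_\ell$. By Lemma \ref{smooth} there is an open set $U^\circ\subseteq U$ containing $W'_\ell$ on which $\mathbf F$ is a regular sequence and defines a smooth scheme $Y$ of pure dimension $\rho_1$. Since $\dim W'_\ell\le\rho<\rho_1$, the ideal $I'_\ell$ is non-zero on each component of $Y$.

By Hironaka \cite{Hi} there is a projective birational morphism $\mu:\widetilde Y\to Y$ with $\widetilde Y$ smooth and $I'_\ell\cO_{\widetilde Y}=\cO(-E)$ invertible. Since $Y$ is smooth, $R\mu_*\cO_{\widetilde Y}=\cO_Y$. As $\widetilde Y$ is normal, the hypothesis says that $g$ is a section of $\cO(-qE)$.

The elements $z^af_j^{(a)}$, $z\in Z$, $a\le\ell$, generate $I'_\ell$ on $U$, so they generate $\cO(-E)$. Because $q>\dim\widetilde Y$, the line bundle $\cO(-E)$ is already generated by $q$ general $k'$-linear combinations $\mathbf h=(h_1,\dots,h_q)$ of them. In case (N) the $h_i$ have weight $-1$. Hence the Koszul complex $K(\mathbf h;\cO_{\widetilde Y})$, placed in cohomological degrees $\le0$, contains the exact subcomplex
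$$0\to\textstyle\bigwedge^q\cO^q\to\cdots\to\cO^q\otimes\cO(-(q-1)E)\to\cO(-qE)\to0 .$$
The element $g$ is a section of its term of degree $0$. So the class of $g$ vanishes in the hypercohomology group
$$\mathbb H^0(\widetilde Y,K(\mathbf h;\cO_{\widetilde Y}))=\mathbb H^0(Y,K(\mathbf h;\cO_Y))=\mathbb H^0(U^\circ,K(\mathbf F,\mathbf h;\cO_{U^\circ})).$$

Let $\cK$ be the Koszul complex over $T$ on $\mathbf F$, $\mathbf h$ and all the $f_j^{(a)}$ with $a\le\ell$. It contains $K(\mathbf F,\mathbf h;T)$, so the class of $g$ vanishes in $\mathbb H^0(U^\circ,\cK)$. On $U$ the complex $\cK$ is exact outside $W'_\ell$, so this group equals $\mathbb H^0(U,\cK)$. Thus $g$ lies in the kernel of
\begin{equation}\label{restrict}
T/I'_\ell=H_0(\cK)\longrightarrow\mathbb H^0(U,\cK).
\end{equation}

In case (D) we have $U=\mathrm{Spec}\,T$, so (\ref{restrict}) is an isomorphism and we are done.

In case (N) the complement of $U$ is defined by the variables $x_1,\dots,x_n$ of $T$. The local cohomology of $T$ along it is concentrated in degree $n$. By the long exact sequence of local cohomology, the kernel of (\ref{restrict}) is a graded quotient of
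$$H_n\big(\cK\otimes_TH^n_{(x_1,\dots,x_n)}(T)\big).$$
The module $H^n_{(x_1,\dots,x_n)}(T)$ is spanned by the products of $x_1^{-\alpha_1}\cdots x_n^{-\alpha_n}$, with all $\alpha_i\ge1$, and monomials in the other variables. So all its weights are at least $n$. Every polynomial used to form $\cK$ has weight at least $-1$, so the free module $\cK_n$ has generators of weight at least $-n$. Hence the kernel of (\ref{restrict}) has only non-negative weights, and $g\in I'_\ell$.
\end{proof}

\subsection{Symbolic powers}

Admissible primes of $R'$ are defined as for $R$, with $\dim\fp=\mathrm{trdeg}_{k'}R'/\fp$. If $\fp$ is one of them, then $\fp\cap R$ is admissible and $\dim\fp\le\dim(\fp\cap R)\le d$.

\begin{lemma}\label{generic}
Let $\fp$ be an admissible prime of $R'$. There is $\sigma_\fp\in R'\setminus\fp$, divisible by an element of $Z$, such that the ring $B=(R'/\ff)[1/\sigma_\fp]$ has the following properties.
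\begin{enumerate}
\item[(i)] $\fp B$ is finitely generated as a differential ideal.
\item[(ii)] $B/\fp B$ is a finitely generated $k'$-algebra, and $\fp B/\fp^2B$ is a finitely generated module over it.
\end{enumerate}
\end{lemma}
\begin{proof}
Each property is preserved when one more element outside $\fp$ is inverted. Part (i) is (F2). Since $\dim\fp<\infty$, each $x_i$ satisfies a differential equation over $k'$ modulo $\fp$ whose separant is not in $\fp$. After inverting these separants, $B/\fp B$ is finitely generated.

Let $K$ be the field of fractions of $R'/\fp$. In characteristic $0$ the map $\fp R'_\fp/\fp^2R'_\fp\to\Omega_{R'/k'}\otimes K$ is injective. So $\fp R'_\fp/(\fp^2+\ff)R'_\fp$ embeds into $\Omega_{R'/k'}\otimes K$ modulo the differentials of the $F_i^{(a)}$. By Lemma \ref{smooth}, applied to all large $\ell$, the latter space has dimension at most $\rho_1$.

Thus for each of the finitely many differential generators $u$ in (i), some derivative $u^{(l)}$ is a $K$-linear combination of $u,\dots,u^{(l-1)}$ in this space. Invert the denominators which occur. Then the $B$-span of these finitely many lower derivatives in $\fp B/\fp^2B$ is stable under $D$. So it is the whole module.
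\end{proof}

\ \

For an admissible prime $\fp$ of $R'$ and $M\geq1$, put
$$\fq(\fp,M)=R'\cap(\ff+\fp^M)R'_\fp .$$

\begin{lemma}\label{count}
The image of $k'V_m$ in $R'/\fq(\fp,M)$ has dimension $O(m^d)$ in case (D), and $O(m^{d-1})$ in case (N).
\end{lemma}
\begin{proof}
The ring $R'/\fq(\fp,M)$ embeds into a localization of $B/\fp^MB$. By Lemma \ref{generic}(ii), $B/\fp^MB$ is a finitely generated algebra of Krull dimension $\dim\fp$. Its derivation raises the degree in a fixed finite generating set by at most a constant. So monomials of length at most $m$ have degree $O(m)$, and they span a space of dimension $O(m^{\dim\fp})$. This settles case (D).

In case (N), suppose first that $\fp$ is not homogeneous. Its homogeneous elements generate a strictly smaller admissible prime. So $\dim\fp\le d-1$, and we are done.

If $\fp$ is homogeneous, then so is $\fq(\fp,M)$. Take $z\in Z\setminus\fp$. It is not a zero divisor modulo $\fq(\fp,M)$. The images of $k'V_m,\,zk'V_m,\dots,z^{m-1}k'V_m$ therefore have equal dimensions. They have distinct weights, and they are spanned by monomials of length at most $3m$. So each has dimension $O(m^{\dim\fp-1})$.
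\end{proof}

\ \

A \emph{valuation} on a ring $A$ will mean a map $v:A\to[0,\infty]$ with $v(0)=\infty$, $v(1)=0$, $v(ab)=v(a)+v(b)$ and $v(a+b)\ge\min(v(a),v(b))$. For an ideal $\fa$ of any commutative ring $A$, put $\mathrm{ord}(g)=\sup\{j\mid g\in\fa^j\}$. Then
\begin{equation}\label{spectral}
\lim_{p\to\infty}\mathrm{ord}(g^p)/p=\inf\{v(g)\mid v\mbox{ a valuation on }A,\ v(\fa)\ge1\}.
\end{equation}
This is the spectral radius formula \cite[Theorem 1.3.1]{Berk} for the completion of $A$ in the seminorm $2^{-\mathrm{ord}}$. If $\fa=A$, both sides are $\infty$.

\begin{proposition}\label{key}
There are finitely many admissible primes $\fp_1,\dots,\fp_h$ of $R'$ and an integer $M\geq1$ with the following property. If $g\in\bigcap_i\fq(\fp_i,M)$, and in case (N) $g$ has weight $-1$, then $g\in I'$.
\end{proposition}
\begin{proof}
\emph{Step 1. A finite stratification.} For an admissible prime $\fp$, call the set of admissible primes which contain $\fp$ but not $\sigma_\fp$ the \emph{stratum} of $\fp$. Finitely many strata cover all admissible primes. If not, by (F1) there is a radical differential ideal $\fa\supseteq I'$, maximal among those such that the admissible primes containing $\fa$ cannot be so covered. By (F1) again $\fa$ is prime, and it is clearly admissible. The admissible primes containing both $\fa$ and $\sigma_\fa$ can be covered, by maximality. The others form the stratum of $\fa$. This is a contradiction. Fix such a finite cover.

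\emph{Step 2. The primes $\fp_i$.} Consider the stratum of $\fp$ in this cover, and let $B$ be as in Lemma \ref{generic}. Put $\widehat B=\varprojlim_jB/\fp^jB$. It is a complete filtered ring whose associated graded ring $\bigoplus_j\fp^jB/\fp^{j+1}B$ is finitely generated, by Lemma \ref{generic}(ii). So $\widehat B$ is Noetherian. The derivation extends to $\widehat B$, because $\fp$ is differential.

By (F3), the associated primes of $I'^{\,q+1}\widehat B$ are differential. Their preimages in $R'$ contain $I'$ and do not contain $\sigma_\fp$, so they are admissible. Let $\fp_1,\dots,\fp_h$ be all these preimages, for all the strata of the cover. Fix primary decompositions of the ideals $I'^{\,q+1}\widehat B$, and choose $M$ so that each primary component contains the $M$th power of its radical.

If $g\in\bigcap_i\fq(\fp_i,M)$, then $g$ lies in each of these primary components. Hence for each stratum of the cover
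\begin{equation}\label{deep}
g\in I'^{\,q+1}B+\fp^jB\quad\mbox{for all }j.
\end{equation}

\emph{Step 3. Valuations.} Fix $z\in Z$. Let $v$ be a valuation on $(R'/\ff)[1/z]$ with $v(I')\ge1$. For $u\in R'$ put
$$w(u)=\inf_{a\geq0}v(u^{(a)}).$$
For $\varepsilon>0$, the function $u\mapsto\min_a(v(u^{(a)})+a\varepsilon)$ is a Gauss valuation of the series $\sum_au^{(a)}t^a/a!$, so it is a valuation on $R'$. Letting $\varepsilon\to0$, we see that $w$ is a valuation on $R'$. It satisfies
$$w\le v,\qquad w(Du)\ge w(u),\qquad w(I')\ge1,\qquad w(\ff)=\infty,\qquad w(z)=0 .$$
So $\{u\mid w(u)>0\}$ is an admissible prime. It lies in the stratum of some $\fp$ in the cover. Then $w(\sigma_\fp)=0$, so $w$ extends to a valuation on the corresponding ring $B$.

The finitely many differential generators of $\fp B$ have positive values, and $D$ does not decrease values. Hence $w(\fp B)\geq\varepsilon_0$ for some $\varepsilon_0>0$. By (\ref{deep}), $w(g)\ge\min(q+1,j\varepsilon_0)$ for all $j$. Thus $v(g)\ge w(g)\ge q+1$.

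This holds for every such $v$. By (\ref{spectral}), $g^p\in(\ff+I'^{\,qp})R'[1/z]$ for some $p\geq1$. Since $z\in Z$ was arbitrary, Lemma \ref{division} gives $g\in I'$.
\end{proof}

\section{The gap theorems}

\begin{theorem}\label{thmD}(Gap theorem for differential algebras)
Let $A=k\{X|S\}\neq0$, where $X$ and $S$ are finite and $k$ has characteristic $0$.
\begin{enumerate}
\item[(i)] If $S$ is degenerate, then $e^{c\sqrt m}\le\gamma(m)\le e^{C\sqrt m}$ for some $c,C>0$ and all large $m$.
\item[(ii)] If $S$ is non-degenerate, then $d<\infty$ and $\gamma(m)\asymp m^d$. Moreover, the nilradical of $A$ is nilpotent.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Proposition \ref{large} together with (\ref{upper}).

(ii). We have $d<\infty$ by Lemma \ref{uniform}. Extension of scalars to $k'$ does not change $\gamma$. By Proposition \ref{key}, $\gamma(m)$ is at most the sum of the dimensions of the images of $k'V_m$ in the rings $R'/\fq(\fp_i,M)$. So $\gamma(m)=O(m^d)$ by Lemma \ref{count}. The monomials in $d$ algebraically independent elements of $A$ give the lower bound.

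Finally, $\sqrt I$ lies in each $\fp_i$. So $(\sqrt I)^M\subseteq I'\cap R=I$ by Proposition \ref{key}.
\end{proof}

\begin{theorem}\label{thmN}(Gap theorem for Gelfand-Dorfman-Novikov algebras)
Let $N=GDN(X|S)$, where $X$ and $S$ are finite and $k$ has characteristic $0$.
\begin{enumerate}
\item[(i)] If $S$ is degenerate, then $e^{c\sqrt m}\le\gamma(m)\le e^{C\sqrt m}$ for some $c,C>0$ and all large $m$.
\item[(ii)] $N=0$ if and only if $S$ has no non-zero solution.
\item[(iii)] If $S$ is non-degenerate and $N\ne0$, then $1\le d<\infty$ and $\gamma(m)=O(m^{d-1})$. The elements of $N$ which vanish at all solutions form a nilpotent ideal.
\item[(iv)] In the situation of (iii), suppose that $|X|=1$, or that some admissible prime of dimension $d$ does not contain all the $x_i''$. Then $\gamma(m)\asymp m^{d-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is again Proposition \ref{large} together with (\ref{upper}).

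(ii). A non-zero solution shows that some $x_i$ is non-zero in $N$. If there is no such solution, then $S$ is non-degenerate and the list of primes in Proposition \ref{key} is empty. So every element of weight $-1$ lies in $I$.

(iii). The homogeneous elements of an admissible prime generate an admissible prime. Modulo a homogeneous admissible prime, some $x_i$ is non-zero and hence transcendental. So $d\geq1$, and $d<\infty$ by Lemma \ref{uniform}. The bound on $\gamma$ follows from Proposition \ref{key} and Lemma \ref{count}, as before.

Let $\mathfrak r$ be the intersection of the admissible primes of $R$. It is a differential ideal. So a product under $\circ$ of $M$ elements of $\mathfrak r\cap GDN(X)$, with any bracketing, lies in $\mathfrak r^M$ and has weight $-1$. By Proposition \ref{key} it lies in $I$.

(iv). Let $\fp$ be an admissible prime of dimension $d$. It is homogeneous, since otherwise its homogeneous elements would generate an admissible prime of larger dimension. Take $z\in X\setminus\fp$, and let $A_0$ be the component of $R/\fp$ of weight $0$.

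Suppose $x_i''\notin\fp$ for some $i$. Every homogeneous element of $R/\fp$ can be moved into $A_0$ by multiplying it by a power of $z$ or of $x_i''$. Also $zx_i''\in A_0$. So $A_0$ and $z$ generate the field of fractions of $R/\fp$. The same is true if $X=\{z\}$ and $z''\in\fp$, because $z'\in A_0$.

In both situations $A_0$ contains $d-1$ algebraically independent elements. Multiplying the monomials in them by $z$, we get $\gamma(m)\ge cm^{d-1}$ for some $c>0$ and all large $m$.
\end{proof}

\section{Applications}

\subsection{Algorithms}

\begin{theorem}\label{thmA}
Let $k$ be a computable field of characteristic $0$. There are algorithms which, given a finite presentation,
\begin{enumerate}
\item[(i)] decide whether $GDN(X|S)$ is zero;
\item[(ii)] decide whether $GDN(X|S)$, or $k\{X|S\}$, has polynomially bounded growth or growth of type $e^{\sqrt m}$;
\item[(iii)] compute the Gelfand-Kirillov dimension of a non-zero algebra $k\{X|S\}$, and of a non-zero algebra $GDN(X|S)$ with $|X|=1$. This dimension is an integer or $\infty$.
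\end{enumerate}
\end{theorem}
\begin{proof}
Membership in the radical of a finitely generated differential ideal is decidable \cite{Sei56,BLOP}. By Theorem \ref{thmN}(ii), $GDN(X|S)=0$ if and only if $X\subseteq\sqrt I$. This gives (i). The set $\Delta$ is computable from $S$, so Lemma \ref{minors} decides whether $S$ is degenerate. By Theorems \ref{thmD} and \ref{thmN} this gives (ii).

For (iii) it remains to compute $d$ when $S$ is non-degenerate. The Rosenfeld-Gr\"obner algorithm \cite{BLOP} writes $\sqrt I$ as a finite intersection of ideals presented by regular differential chains. All prime components of such an ideal have finite dimension here, equal to the sum of the orders of the leaders of the chain. So $d$ is the largest of these sums. The zero solution has dimension $0$ and does not affect the maximum.
\end{proof}

\subsection{Examples}

The first example shows that the growth is not determined by the set of solutions.

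\begin{example}
Let $X=\{x\}$. The relation $(x\circ x)\circ x-x\circ(x\circ x)=x^2x''$ and the relation $x^3(x'')^2$ both have weight $-1$. Both have the solutions $x''=0$, so $d=2$. At a non-zero solution the first has linearization $x^2D^2\ne0$, and the second has linearization $0$. So $GDN(x\,|\,x^2x'')$ has linear growth, while $GDN(x\,|\,x^3(x'')^2)$ has growth of type $e^{\sqrt m}$.
\end{example}

The next one shows why inverting separants does not suffice in Theorem \ref{thmD}.

\begin{example}\label{delta}
Let $A=k\{x,y\,|\,x'-1,\ xy\}$. At every solution $x\neq0$ and $y=0$. The linearization is $\mathrm{diag}(D,x)$, so the presentation is non-degenerate with $d=1$, and $A$ has linear growth. The algebra $A$ maps onto the square-zero extension $k[x]\oplus k[x,x^{-1}]/k[x]$, with $y\mapsto x^{-1}$. So $A$ is not Noetherian, and $y\ne0$ in $A$, although $y=0$ in $A[1/x]$.
\end{example}

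The last one shows that some hypothesis is needed in Theorem \ref{thmN}(iv).

\begin{example}
Let $S=\{x_i\circ x_j\mid1\le i,j\le n\}$. The non-zero solutions are the non-zero constant vectors, $S$ is non-degenerate, and $d=n$. But $GDN(X|S)$ has dimension $n$, so its growth is bounded.
\end{example}

We do not know whether the Gelfand-Kirillov dimension in Theorem \ref{thmN}(iii) is always an integer when the hypothesis of (iv) fails.

\end{document}
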